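\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\Delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Wires in threshold circuits for parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The number of wires that a threshold circuit of depth $d$ needs to compute the parity of $n$ bits has been an open problem since the 1990s. Paturi and Saks showed that $n^{1+O(1.618^{-d})}$ wires suffice. Impagliazzo, Paturi and Saks proved a lower bound of the same form with base $1+\sqrt2$, which Zhou and Li recently reduced to $2$. We reduce the base to $(3+\sqrt{17})/4<1.781$, for circuits with arbitrary real weights.

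We do so by solving the underlying extremal problem for a single layer: given any threshold gates with $\DD n$ wires in total, there is a subcube of dimension $n^{1-o(1)}/\DD$ on which each gate depends on at most one variable. This is optimal up to the $o(1)$ term. Furthermore, all but a $\DD^{-1/2}$ fraction of the gates can be made constant.
\end{abstract}

\section{Introduction}

Proving lower bounds for threshold circuits of constant depth is a central challenge in circuit complexity. A {\em threshold function} on $\{\pm1\}^n$ takes the value $1$ when $\ell(x)\ge0$ and $-1$ otherwise, where $\ell(x)=\ip{v}{x}+\ell(0)$ is an affine function with real coefficients. We call $v$ the {\em normal} of $\ell$, and the size of its support the {\em fan-in}. A {\em threshold circuit} is an acyclic network of gates computing such functions. Its edges are called {\em wires}, and its {\em depth} is the length of a longest path from an input to the output; wires may skip levels. For large constant depth $d$, the known lower bounds on the number of wires are only slightly superlinear. Chen and Tell \cite{CT}, strengthening work of Allender and Kouck\'y \cite{AK}, showed that their dependence on $d$ matters: if certain $\mathsf{NC}^1$-complete problems need $n^{1+c^{-d}}$ wires for every $c>1$ and all large $d$ then $\mathsf{TC}^0\ne\mathsf{NC}^1$.

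The basic test case is the parity function. Let $W_d(n)$ be the minimum number of wires in a threshold circuit of depth $d$ that computes the parity of $n$ bits. Paturi and Saks \cite{PS} proved $W_d(n)=O(n^{1+1/(F_{d+1}-1)})$, where $F_d$ is the $d$th Fibonacci number, so the excess in the exponent decays with base $(1+\sqrt5)/2\approx1.618$. In 1997, Impagliazzo, Paturi and Saks \cite{IPS} gave a lower bound with base $1+\sqrt2\approx2.414$ (see \cite{CSS} for average-case bounds). This stood until the recent work of Zhou and Li \cite{ZL}, who obtained base $2$. Our first theorem gives base
\[ \lambda:=\tfrac14(3+\sqrt{17})\approx1.781. \]
To state it, let $b_1=0$, $b_2=1$ and $b_{d+1}=\tfrac32b_d+\tfrac12b_{d-1}+1$ for $d\ge2$. Then $b_d=\Theta(\lambda^d)$, and induction gives $b_d+1\le2\lambda^{d-2}$.

\begin{thm}\label{thm:parity}
For every fixed $d\ge2$ we have $W_d(n)\ge n^{1+1/b_d-o(1)}$. In particular, $W_d(n)\ge n^{1+\lambda^{-d}}$ for large $n$.
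\end{thm}

This improves the exponent at every depth $d\ge3$, although it does not reach the upper bound. The first few exponents are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $d=3$ & $d=4$ & $d=5$ & $d=6$\\ \hline
Impagliazzo, Paturi and Saks & 1.167 & 1.063 & 1.025 & 1.010\\
Zhou and Li & 1.271 & 1.118 & 1.056 & 1.027\\
Theorem \ref{thm:parity} & 1.400 & 1.190 & 1.099 & 1.053\\
Upper bound & 1.500 & 1.250 & 1.143 & 1.083
\end{tabular}
\end{center}

All three lower bounds remove one layer of gates at a time, by passing to a subcube on which each gate in the layer depends on at most one variable. For a layer with $\DD n$ wires, the subcube found in \cite{IPS} has dimension about $n/\DD^2$, and that in \cite{ZL} has dimension about $n/\DD^{3/2}$. Zhou and Li also showed that their estimates are optimal for restrictions that round the coordinates of a point well inside the cube independently, and they asked whether correlated rounding can do better. Our second theorem shows that it gives much larger subcubes, and determines the correct dimension.

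\begin{thm}\label{thm:layer}
Given $\eps>0$ the following holds for large $n$. Let $1\le\DD\le n^{1-\eps}$, let $g_1,\dots,g_k$ be threshold functions on $\{\pm1\}^n$ whose fan-ins sum to at most $\DD n$, and give each $g_i$ a cost $\omega_i\ge0$. Then there is a subcube of dimension at least $n^{1-\eps}/\DD$ on which every $g_i$ depends on at most one variable, and the non-constant $g_i$ have total cost at most $\DD^{-1/2}\sum_i\omega_i$.
\end{thm}

To see that the dimension is optimal up to the factor $n^{\eps}$, divide the variables into $n/\DD$ blocks of size $\DD$ and take all $\DD$ non-trivial thresholds of each block sum. If a block has two free variables then some gate depends on both.

Theorem \ref{thm:layer} is related to the problem of slicing all edges of the $n$-cube with few hyperplanes. Following work of Yehuda and Yehudayoff \cite{YY}, Klein \cite{Kl} and Sauermann and Xu \cite{SX}, it was shown by Xie \cite{X} that $n^{1-o(1)}$ hyperplanes are needed; an improvement to $\Omega(n/\log n)$ by Wang and Zhang is reported in \cite{SBE}. By a lemma in \cite{PS} (see \cite{ZL}), these results already give the case $d=2$ of Theorem \ref{thm:parity}. For larger $d$ we face a further difficulty. A layer may have many more than $n$ gates, so we can only hope to keep away from some of their hyperplanes, and in doing so we must not be driven towards the others. Our third theorem achieves both aims at once. For a vector $v$ and $s>0$ we write
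\[ m_s(v):=\sum_j\min\{1,v_j^2/s^2\}. \]

\begin{thm}\label{thm:avoid}
Given $0<\eps<1$ the following holds for large $n$, with $K=\lceil n^\eps\rceil$. Let $|V|\le n$, let $\ell_1,\dots,\ell_k$ be affine functions on $\R^V$ with unit normals $v_1,\dots,v_k$, and let $\kappa_1,\dots,\kappa_k$ be positive integers with $\sum_i\kappa_iv_{ij}^2\le K^{-10}$ for all $j\in V$. Then there is a random $x\in\{\pm1\}^V$ such that for all $s>0$:
\begin{enumerate}[(a)]
\item $\Pb(|\ell(x)|\le s)\le K^2m_s(v)^{-1/2}$ for every affine $\ell$ with normal $v\ne0$, and
\item $\Pb(|\ell_i(x)|\le s)\le K^2s^2/\kappa_i+n^{-8}$ for every $i\in[k]$.
\end{enumerate}
\end{thm}

Apart from the factor $K^2$, part (a) is the Littlewood--Offord bound for a uniformly random vertex. Part (b) says that the prescribed hyperplanes satisfy a bound that is quadratic in $s$.

Section \ref{sec:avoid} contains the proof of Theorem \ref{thm:avoid}, and Section \ref{sec:circuits} deduces Theorems \ref{thm:parity} and \ref{thm:layer}. We discuss the remaining gap in Section \ref{sec:remarks}.

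\section{Avoiding hyperplanes}\label{sec:avoid}

We will construct $x$ by moving a point of the solid cube in a bounded number of stages, rounding more of its coordinates at each stage. Choosing the biases of a product measure as a random combination of the normals is a device used by Jenssen, Keevash, Long and Yepremyan \cite{JKLY} for degrees in Ramsey graphs and by Klein \cite{Kl} for slicing. Perturbing again according to the hyperplanes that remain close is due to Sauermann and Xu \cite{SX}, and was iterated by Xie \cite{X}.

Our perturbation is given by a random walk, which we analyse in the first subsection. In the second subsection we show that neither the walk nor the rounding can focus on any given hyperplane. The third subsection assembles these steps to prove Theorem \ref{thm:avoid}.

Throughout, $n$ is large, logarithms are natural, and constants may depend on $\eps$. We write $X\lesssim Y$ for $X\le(\log n)^{O(1)}Y$. An event holds {\em with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$. We write $v|_A$ for the vector obtained from $v$ by setting the coordinates outside $A$ to zero, and $\preceq$ for the positive semidefinite order.

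\subsection{Thinning by a random walk}

We measure how crowded a family of hyperplanes is by a matrix $\sum_i\alpha_iu_iu_i^\top$, where $u_i$ is a direction in which one can move off the $i$th hyperplane. The next lemma shows that a move of size about $Kw$ in each direction makes the hyperplanes within distance $w$ less crowded than the whole family by a factor of $K$.

\begin{lem}\label{lem:thin}
Fix $0<c<1$. Let $K\ge1$ and $w>0$. Let $f_1,\dots,f_k$ be affine functions on a Euclidean space $E$ with all $\|\nabla f_i\|\le2$. Suppose $u_i\in E$ and $\alpha_i>0$ satisfy $\|u_i\|\le1$ and $\sum_i\alpha_iu_iu_i^\top\preceq KI$. Then there is a random $y\in E$ with the following properties.
\begin{enumerate}[(i)]
\item For any unit vector $h$, wvhp $|\ip{h}{y}|=O_c(Kw\log^2n)$.
\item For any unit vector $h$, any $D\in\R$ and any $s>0$,
\[ \Pb(|D+\ip{h}{y}|\le s)\le O_c(s/Kw)+n^{-10}. \]
\item Almost surely there are vectors $u_i'$ for $i\in J(y):=\{i:|f_i(y)|\le w\}$ with $\|u'_i\|\le1$, $|\ip{\nabla f_i}{u_i-u_i'}|\le c$ and $\sum_{i\in J(y)}\alpha_iu_i'u_i'^\top\preceq I$. If each $u_i$ lies in one of a family of mutually orthogonal subspaces then $u'_i$ lies in the same subspace as $u_i$.
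\end{enumerate}
\end{lem}

As in the resampling algorithm of Moser and Tardos \cite{MT}, we take random steps for as long as some set of nearby hyperplanes is too crowded. The analysis compares two inequalities. A martingale can only take many steps near a hyperplane if it travels far (a discrete form of Tanaka's formula), whereas our walk can only travel far if it takes many steps near hyperplanes. We will use the fact that if $Z$ is a standard Gaussian and $|D|\le w\le\sigma$ then
\begin{equation}\label{eq:gain}
\E|D+\sigma Z|-|D|=2\sigma\,\E(Z-|D|/\sigma)_+\ge2w\,\E(Z-1)_+\ge w/7.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
For $J\sub[k]$ let
\[ H_J=\sum_{i\in J}\alpha_iu_iu_i^\top,\qquad Q_J=(I+H_J)^{-1},\qquad\Sigma_J=I-Q_J. \]
Then $0\preceq\Sigma_J\preceq I$ and $\Sigma_J\preceq H_J$. We call $J\ne\es$ {\em crowded} if $\ip{\nabla f_i}{\Sigma_J\nabla f_i}\ge c^2$ for every $i\in J$.

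Let $N=n^{22}$ and $\tau=Kw/\sqrt N$. Our walk starts at $0$ and takes centred Gaussian steps. If it is at $z$ and $J(z)$ has a crowded subset, we choose one such $J$ by a fixed rule and take a {\em $J$-step}, with covariance $(w/c)^2\Sigma_J$. Otherwise we take a {\em free step}, with covariance $\tau^2I$. The walk stops after its $N$th free step. We let $y$ be the point from which a uniformly random one of the free steps was taken.

We claim that, conditional on any history, the walk stops almost surely and the expected sum of the covariances of its remaining steps has operator norm at most $R^2$, where $R=15Kw/c^2$. To see this, truncate the remaining walk after any fixed number of steps. Let $\Sigma$ be the expected sum of the covariances of these steps, let $q=\|\Sigma\|^{1/2}$, and let $n_i$ be the expected number of them that are $J$-steps with $i\in J$. The walk is a martingale, so the total change in $f_i$ has second moment at most $4q^2$. Also $|f_i|$ is a submartingale, and \eqref{eq:gain} applies at each step counted by $n_i$. Thus $n_iw/7\le2q$, and so
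\[ \Sigma\preceq(Kw)^2I+(w/c)^2\sum_in_i\alpha_iu_iu_i^\top\preceq\big((Kw)^2+14qKw/c^2\big)I. \]
This forces $q\le R$. In particular each $n_i\le14R/w$, whatever the truncation, and the claim follows by monotone convergence.

For (i), consider the running sum of the conditional variances of the steps in direction $h$. Each term is at most $R^2$. By the claim and Markov's inequality, after any stopping time the sum grows by more than $2R^2$ with probability at most $1/2$. Hence it exceeds $3rR^2$ with probability at most $2^{-r}$ for every integer $r\ge1$. We take $r=\lceil\log^2n\rceil$. By the exponential martingale for Gaussian increments, the probability that the sum stays at most $3rR^2$ and the walk reaches distance $R\log^2n$ in direction $h$ is at most $2\exp(-(\log n)^4/6r)$. This proves (i).

For (ii), we apply \eqref{eq:gain} to the submartingale $|D+\ip{h}{z}|$, whose expectation grows by at most $R$ in total. The expected number of free steps taken from points with $|D+\ip{h}{z}|\le\tau$ is therefore at most $7R/\tau$, so
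\[ \Pb(|D+\ip{h}{y}|\le\tau)\le7R/\tau N=O_c(\tau/Kw). \]
Now (ii) follows by covering $[-s,s]$ with at most $s/\tau+1$ intervals of length $2\tau$, as $\tau/Kw=n^{-11}$.

For (iii), note that $J(y)$ has no crowded subset. We can therefore delete its elements one at a time, so that when $i$ is deleted from the current set $J$ we have $\ip{\nabla f_i}{\Sigma_J\nabla f_i}<c^2$. At this point we set $u_i'=Q_Ju_i$. Then $\|u_i'\|\le1$, and $|\ip{\nabla f_i}{u_i-u'_i}|=|\ip{\nabla f_i}{\Sigma_Ju_i}|\le c$ by Cauchy--Schwarz. The Sherman--Morrison formula gives
\[ Q_{J\sm\{i\}}-Q_J=\frac{\alpha_iu_i'u_i'^\top}{1-\alpha_i\ip{u_i}{Q_Ju_i}}\succeq\alpha_iu_i'u_i'^\top. \]
Summing over the deletions, we obtain $\sum_i\alpha_iu'_iu_i'^\top\preceq Q_\es=I$. The statement about subspaces holds as $Q_J$ is then block diagonal.
\end{proof}

\subsection{Small ball estimates}

To follow an affine function through the construction we use the potential
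\[ \phi_\sigma(D)=\min\{1,\sigma/|D|\}, \]
where $D$ is its current value and $\sigma$ measures the noise that it has still to receive from rounding. We need the following standard estimate.

\begin{prop}\label{prop:KR}
If $x_j\in\{\pm1\}$ are independent with $|\E x_j|\le1/2$ then $\Pb(|D+\ip{v}{x}|\le s)=O\big((1+m_s(v))^{-1/2}\big)$ for all $v$, $D$ and $s>0$.
\end{prop}

\begin{proof}
Write $Q(X,s)$ for the largest probability that $X$ lies in an interval of length $s$. The Kolmogorov--Rogozin inequality (see \cite[Chapter III]{Pe}) states that for independent $X_j$ and $0<s_j\le s'$ we have
\[ Q\Big(\sum_jX_j,s'\Big)=O\Big(s'\Big(\sum_js_j^2\big(1-Q(X_j,s_j)\big)\Big)^{-1/2}\Big). \]
Apply this to the non-zero $X_j=v_jx_j$, with $s'=2s$ and $s_j=\min\{|v_j|,s\}$, noting that $Q(X_j,s_j)\le3/4$.
\end{proof}

The next lemma shows that, up to logarithmic factors, the walk does not increase the potential and rounding decreases it.

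\begin{lem}\label{lem:step}
Let $D\in\R$ and $\sigma>0$.
\begin{enumerate}[(1)]
\item If $y$ is given by Lemma \ref{lem:thin} and $h\in E$ then
\[ \E\,\phi_\sigma(D+\ip{h}{y})\lesssim\min\{\phi_\sigma(D),\phi_\sigma(Kw\|h\|)\}+n^{-10}. \]
\item If $x$ is as in Proposition \ref{prop:KR}, $\|v\|\le\sigma$ and $0<\sigma'\le\sigma$ then
\[ \E\,\phi_{\sigma'}(D+\ip{v}{x-\E x})\lesssim(1+m_{\sigma'}(v))^{-1/2}\phi_\sigma(D)+n^{-10}. \]
\end{enumerate}
\end{lem}

\begin{proof}
For any random variable $Y$ we have
\begin{equation}\label{eq:int}
\E\,\phi_\sigma(Y)\le n^{-10}+\int_{n^{-10}}^1\Pb(|Y|\le\sigma/r)\,dr.
\end{equation}
For (1) we can assume $h\ne0$. Let $\rho=Kw\|h\|$. By \eqref{eq:int} and Lemma \ref{lem:thin}(ii), the expectation is $\lesssim\phi_\sigma(\rho)+n^{-10}$. This suffices if $|D|\le\rho\log^3n$. Otherwise, Lemma \ref{lem:thin}(i) shows that wvhp $|D+\ip{h}{y}|\ge|D|/2$, which again suffices.

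For (2) let $\gamma=(1+m_{\sigma'}(v))^{-1/2}$ and $Y=D+\ip{v}{x-\E x}$. Proposition \ref{prop:KR} gives $\Pb(|Y|\le\sigma'/r)=O(\gamma/r)$ for $r\le1$, so $\E\,\phi_{\sigma'}(Y)\lesssim\gamma+n^{-10}$ by \eqref{eq:int}. This suffices if $|D|\le2\sigma\log n$. Otherwise, by Hoeffding's inequality wvhp $|Y|\ge|D|/2$. As $(\sigma'/\gamma)^2\le\sigma'^2+\|v\|^2\le2\sigma^2$, we then have $\phi_{\sigma'}(Y)\le2\sigma'/|D|\le3\gamma\phi_\sigma(D)$.
\end{proof}

We will round the coordinates in a random order. With notation as in Theorem \ref{thm:avoid}, let $T=\lceil10/\eps\rceil$, so that $K^T\ge n^{10}$. Let $A_t=V$ for $-T\le t\le0$. For $1\le t\le T$ let $A_t$ contain each element of $A_{t-1}$ independently with probability $K^{-2}$, and let $A_{T+1}=\es$. Thus for $|t|\le T$ each coordinate lies in $A_t$ with probability
\[ p_t:=K^{-t-|t|}. \]
The set $A_t\sm A_{t+1}$ will be rounded at stage $t$. Our next lemma bounds the product of the resulting gains in Lemma \ref{lem:step}(2), using a random partition as in Peres's proof of noise stability for threshold functions \cite{Per}.

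\begin{lem}\label{lem:product}
Let $0\ne v\in\R^V$ and $s>0$. Define
\[ \sigma_t=\max\{s,\|v|_{A_t}\|\}\quad\text{and}\quad\gamma_t=\big(1+m_{\sigma_{t+1}}(v|_{A_t\sm A_{t+1}})\big)^{-1/2}. \]
Then $\E\prod_{t=0}^T\gamma_t\lesssim Km_s(v)^{-1/2}$.
\end{lem}

\begin{proof}
Let $m=m_s(v)\le n$. We can assume $m\ge\log^2n$. Let $t^*\le T$ be the largest integer with $K^{-2t^*}m\ge\log^2n$. By the Chernoff bound, wvhp $m_s(v|_{A_{t^*}})\ge1$, in which case $\|v|_{A_t}\|\ge s$ for all $t\le t^*$.

Fix $0\le t<t^*$ and condition on $A_0,\dots,A_t$. We can generate $A_{t+1}$ by splitting $A_t$ randomly into $K^2$ parts and selecting one uniformly. List the parts in decreasing order of the norm of $v$ on them. Suppose that we select the $r$th part and that its norm is at least $s$. Then each earlier part has norm at least $\sigma_{t+1}$, so contributes at least $1$ to $m_{\sigma_{t+1}}(v|_{A_t\sm A_{t+1}})$. Thus $\gamma_t\le r^{-1/2}$, so the conditional expectation of $\gamma_t1\{\|v|_{A_{t+1}}\|\ge s\}$ is at most $K^{-2}\sum_{r\le K^2}r^{-1/2}\le2/K$. It follows that $\E\prod_t\gamma_t\le(2/K)^{t^*}+n^{-\omega(1)}$. This proves the lemma, as $K^{-t^*}\le Km^{-1/2}\log n$.
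\end{proof}

\subsection{Proof of Theorem \ref{thm:avoid}}

We first assign a class to each $\ell_i$. Let $M=\sum_i\kappa_iv_iv_i^\top$. Its diagonal entries are at most $K^{-10}$, so $k\le\operatorname{tr}M\le n$. For $0\le a\le T$ let $E_a$ be spanned by the eigenvectors of $M$ with eigenvalues in $(K^{2a-2},K^{2a}]$. Let $\Pi_a$ be the orthogonal projection on $E_a$ and $P_a=\sum_{a'\ge a}\Pi_{a'}$. As $P_a\preceq K^{2-2a}M$, the standard basis vectors satisfy
\begin{equation}\label{eq:flat}
\|P_ae_j\|\le K^{-a-4}.
\end{equation}
As $v_iv_i^\top\preceq M$ we have $\|(I-P_0)v_i\|^2\le K^{-2}$. We can therefore choose a {\em class} $a=a(i)$ with $\|\Pi_av_i\|^2\ge\beta:=1/2T$. Note that $\kappa_i\beta\le K^{2a}$.

Next we choose the sets $A_t$ as above. A large coefficient that is rounded late could undo our earlier work, so we set such coefficients aside: let
\[ G_i=\{j:j\in A_t\text{ and }|v_{ij}|>K^{1-t}\text{ for some }t\}\quad\text{and}\quad\bar v_i=v_i|_{V\sm G_i}. \]
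We claim that with probability at least $1-2n^{-9}$, for all $i$ and $|t|\le T$,
\begin{equation}\label{eq:good}
|G_i|\le T,\qquad\|\bar v_i|_{A_t}\|\le K^{1-t}\log n,\qquad\big\|P_{|t|}\big(p_t^{-1}\bar v_i|_{A_t}-v_i\big)\big\|\le K^{-1}.
\end{equation}

Indeed, at most $K^{2t-2}$ coefficients of $v_i$ exceed $K^{1-t}$ in absolute value, and none do if $t\le1$. Thus $\E|G_i|\le TK^{-2}$. Coordinates belong to $G_i$ independently, so $\Pb(|G_i|\ge T)\le(TK^{-2})^T\le n^{-10}$. For $t\le0$ the second bound is trivial, and the third follows from the first as all $|v_{ij}|\le K^{-5}$. For $t\ge1$, let $v$ be obtained from $v_i$ by setting to zero the coefficients that exceed $K^{1-t}$ in absolute value. Then $\bar v_i|_{A_t}=v|_{A_t\sm G_i}$. The second bound holds wvhp by the Chernoff bound, as $\|v|_{A_t}\|^2$ has mean at most $K^{-2t}$ and is a sum of independent terms in $[0,K^{2-2t}]$.

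For the third bound we use \eqref{eq:flat} three times. First, $\|v_i-v\|_1\le K^{t-1}$, so $\|P_t(v_i-v)\|\le K^{-5}$. Secondly, each vector $p_t^{-1}v_jP_te_j$ has norm at most $K^{-3}$, so removing $G_i$ causes an error of at most $TK^{-3}$. Thirdly, $P_t(p_t^{-1}v|_{A_t}-v)$ is a sum of independent centred vectors of norm at most $B=K^{-3}$, whose second moments sum to at most $\nu=K^{-8}$. Bernstein's inequality in Hilbert space \cite{Pi} states that such a sum has norm at least $r$ with probability at most $2\exp(-r^2/(2\nu+2Br/3))$, so wvhp its norm is at most $K^{-2}$. This proves the claim.

If \eqref{eq:good} fails we let $x$ be arbitrary. We now condition on sets $A_t$ satisfying \eqref{eq:good}. By a {\em copy} of $\ell_i$ we mean any of the at most $2^T$ affine functions obtained by substituting signs for the variables in $G_i$. Each copy has normal $\bar v_i$. We give it class $a(i)$, weight $2^{-T}\kappa_i$ and a {\em direction} $u$, which is initially $\Pi_{a(i)}v_i$. At the start all copies are {\em live} and $z=0\in\R^V$.

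\medskip

{\bf Algorithm.} For $t=-T,\dots,T$ we perform the following two steps.

{\em Push.} We apply Lemma \ref{lem:thin} in the range of $P_{|t|}$, with $c=\beta/10T$ and
\[ w=w_t:=K^{1-t}(\log n)^{3(T+1-t)}. \]
Each live copy $\ell$ of class $a\ge|t|$ contributes the function $y\mapsto\ell(z+p_t^{-1}y|_{A_t})$, with its current direction $u$, and with $\alpha$ equal to $K^{t+1-a}$ times its weight. We replace $z$ by $z+p_t^{-1}y|_{A_t}$. Those of these copies that now have $|\ell(z)|>w_t$ {\em die}, and the others take the new directions $u'$ given by the lemma.

{\em Round.} If $|z_j|>1/2$ for some $j\in A_t$ we abort and let $x$ be arbitrary. Otherwise, we replace each $z_j$ with $j\in A_t\sm A_{t+1}$ by an independent random sign with mean $z_j$.

After stage $T$ we output $x=z$.

\medskip

We need to check the hypotheses of Lemma \ref{lem:thin}. For a copy of $\ell_i$ the gradient at stage $t$ is $P_{|t|}(p_t^{-1}\bar v_i|_{A_t})$, which has norm at most $2$ by \eqref{eq:good}. Copies of class $a$ take part in the stages $-a\le t\le a$, and their directions stay in $E_a$. Let $M_a$ be the weighted sum of $uu^\top$ over the live copies of class $a$. Before stage $-a$ we have $M_a\preceq\Pi_aM\Pi_a\preceq K^{2a}\Pi_a$. If $M_a\preceq K^{a-t}\Pi_a$ before stage $t$ for all $a\ge|t|$ then the lemma applies, and gives $M_a\preceq K^{a-t-1}\Pi_a$ afterwards. Thus the algorithm is well-defined, by induction. Also, by \eqref{eq:flat} and Lemma \ref{lem:thin}(i), wvhp the push at stage $t$ changes each coordinate by $\lesssim p_t^{-1}K^{2-t}K^{-|t|-4}=K^{-2}$, so wvhp we never abort.

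We claim that wvhp
\begin{equation}\label{eq:margin}
|\ell_i(x)|>\kappa_iK^{-a(i)}\quad\text{for all }i.
\end{equation}
As $\ell_i(x)$ is the value at $x$ of some copy of $\ell_i$, it suffices to prove this for each copy $\ell$. Let $a=a(i)$. Initially its direction has $\ip{v_i}{u}\ge\beta$. By \eqref{eq:good} and Lemma \ref{lem:thin}(iii), each stage changes $\ip{v_i}{u}$ by at most $c+2K^{-1}$, so $\|u\|\ge\beta/2$ throughout. If $\ell$ is live after a stage $t\in[-a,a]$ then $2^{-T}\kappa_i\beta^2/4\le K^{a-t-1}$, and so $\kappa_i<K^{a-t}$. Hence $\ell$ dies at some stage $t\le a$, and this stage satisfies $K^{1-t}\ge\kappa_iK^{-a}$: for $t>-a$ this holds as $\ell$ was live after stage $t-1$, and for $t=-a$ it holds as $\kappa_i\beta\le K^{2a}$.

When $\ell$ dies we have $|\ell(z)|>w_t$. By Lemma \ref{lem:thin}(i), wvhp the push at any stage $t'>t$ changes $\ell(z)$ by $O(Kw_{t'}\log^2n)=O(w_t/\log n)$. By \eqref{eq:good} and Hoeffding's inequality, wvhp the rounding at any stage $t'\ge t$ changes it by at most $K^{1-t'}\log^2n\le w_t/\log n$. Therefore $|\ell(x)|\ge w_t/2>K^{1-t}$, which proves \eqref{eq:margin}.

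Now consider any affine $\ell$ with normal $v\ne0$ and any $s>0$. Define $\sigma_t$ and $\gamma_t$ as in Lemma \ref{lem:product}; these depend only on the sets on which we have conditioned. We follow the potential $\phi_{\sigma_t}(\ell(z))$, setting it to zero if we abort. By Lemma \ref{lem:step}, up to an additive error $\lesssim n^{-10}$, each push multiplies its expectation by $\lesssim1$, and the rounding at stage $t$ (where $\sigma_t$ is replaced by $\sigma_{t+1}$) multiplies it by $\lesssim\gamma_t$. Its final value is $\phi_s(\ell(x))$, which is $1$ if $|\ell(x)|\le s$. There are only $2T+1$ stages, so we can remove the conditioning to obtain
\[ \Pb(|\ell(x)|\le s)\lesssim\E\prod_{t=0}^T\gamma_t+n^{-9}. \]
By Lemma \ref{lem:product} and $m_s(v)\le n$ this implies (a).

It remains to prove (b). Let $a=a(i)$. By \eqref{eq:margin} we can assume $s>\kappa_iK^{-a}$. We repeat the previous argument for $\ell_i$, noting that the push at stage $-a$ changes $\ell_i(z)$ by $\ip{h}{y}$ with $h=P_av_i$. Here $Kw_{-a}\|h\|\ge K^a$ and $\sigma_{-a}=\max\{s,1\}$. The second term in the minimum in Lemma \ref{lem:step}(1) therefore gives
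\begin{equation}\label{eq:spread}
\Pb(|\ell_i(x)|\le s)\lesssim\max\{s,1\}K^{-a}\,\E\prod_{t=0}^T\gamma_t+n^{-9}.
\end{equation}
The coefficients of $v_i$ that exceed $s$ in absolute value form a vector of $1$-norm at most $1/s<K^a$, whose projection on $E_a$ has norm at most $K^{-4}$ by \eqref{eq:flat}. So the other coefficients have squares summing to at least $\beta/4$, and $m_s(v_i)\ge\beta/4s^2$. By Lemma \ref{lem:product} we deduce $\E\prod_t\gamma_t\lesssim\min\{1,Ks\}$. Thus the first term in \eqref{eq:spread} is $\lesssim K^{1-a}s\le Ks^2/\kappa_i$, which gives (b). \hfill\qed

\section{Restrictions of threshold circuits}\label{sec:circuits}

To prove Theorem \ref{thm:layer} we will choose the free variables at random, and apply Theorem \ref{thm:avoid} to the gates that read at least two of them. Part (b) will make these gates constant, and part (a) will show that few of the other gates survive. The first subsection finds a set of coordinates on which the hypothesis of Theorem \ref{thm:avoid} holds. The second subsection contains the proofs of the two remaining theorems.

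\subsection{Light sets}

Let $g_1,\dots,g_k$ be as in Theorem \ref{thm:layer}, where $g_i$ is defined by an affine function $\ell_i$ with normal $v_i$. We can assume $\eps<1$ and that all $v_i\ne0$, so that $k\le n^2$. We set $K=\lceil n^{\eps/20}\rceil$.

Following Yehuda and Yehudayoff \cite{YY}, we will discard coordinates that carry too much of the normals, and use the fact that a gate is almost always decided once coefficients at many different scales have been discarded. We need a version of this procedure that is monotone in the set of gates, as the gates to which we apply it depend on the free variables.

Let $q=\lceil\log^2n\rceil$. For each $i$ we define {\em scales} $s_1>s_2>\cdots$, where $s_1=\max_j|v_{ij}|$ and $s_{r+1}$ is the largest non-zero $|v_{ij}|$ that is at most $s_r/3$, if there is one. We let $\rho_i=s_{2q}$ if there are at least $2q$ scales, and $\rho_i=0$ otherwise.

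\begin{dfn}
Let $\kappa=(\kappa_1,\dots,\kappa_k)$ be a vector of non-negative integers. We call $L\sub[n]$ {\em $\kappa$-light} if
\begin{equation}\label{eq:light}
\sum_{i:\,v_{ij}\ne0}\frac{\kappa_iv_{ij}^2}{\|v_i|_L\|^2+\rho_i^2}\le\tfrac12K^{-10}\quad\text{for all }j\in L.
\end{equation}
We let $L(\kappa)$ be the union of all $\kappa$-light sets. We say that $g_i$ is {\em faint} on $L$ if $v_i|_L=0$ or $\|v_i|_L\|<\rho_i$.
\end{dfn}

\begin{lem}\label{lem:light}
The set $L(\kappa)$ is $\kappa$-light and $n-|L(\kappa)|\lesssim K^{10}\sum_i\kappa_i$. If $\kappa\le\kappa'$ coordinatewise then $L(\kappa')\sub L(\kappa)$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:light} is decreasing in $L$ and increasing in $\kappa$. Thus a union of $\kappa$-light sets is $\kappa$-light, and any $\kappa'$-light set is $\kappa$-light.

To estimate the size, we start with $L=[n]$ and repeatedly delete some $j$ that violates \eqref{eq:light}, charging $v_{ij}^2/(\|v_i|_L\|^2+\rho_i^2)$ to each $i$ with $v_{ij}\ne0$. We end with a subset of $L(\kappa)$, so it suffices to show that each $i$ is charged $O(q\log n)$ in total. Consider the coordinates with $|v_{ij}|\in(s_r/3,s_r]$ for some $r\le2q$. When $m$ of them remain, deleting one costs at most $9/m$, so together they cost $O(\log n)$. Any other non-zero coefficients have absolute value at most $\rho_i$. Using $X/(X+Y)\le\log((X+Y)/Y)$, we see that their charges sum to at most $\log((n\rho_i^2+\rho_i^2)/\rho_i^2)=\log(n+1)$.
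\end{proof}

Our next lemma allows us to ignore faint gates.

\begin{lem}\label{lem:faint}
Suppose that the variables outside $L$ are given independent uniform signs. Then wvhp every gate that is faint on $L$ becomes constant.
\end{lem}

\begin{proof}
We only need to consider $g_i$ with $\|v_i|_L\|<\rho_i$. Choose coordinates attaining its scales $s_1,\dots,s_q$; these lie outside $L$. The $2^q$ signed sums of these scales are separated by at least $s_q\ge3^q\rho_i>2n\rho_i$. Hence with probability at least $1-2^{-q}$ the constant term of the restriction of $\ell_i$ has absolute value greater than $n\rho_i\ge\|v_i|_L\|_1$, and then $g_i$ is constant. The lemma follows from a union bound.
\end{proof}

\subsection{Proof of Theorems \ref{thm:parity} and \ref{thm:layer}}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Let $p=K^{-11}/\DD$, and note that $pn\to\infty$. Let $S$ contain each element of $[n]$ independently with probability $p$. Write $N_i$ for the support of $v_i$. We define $\kappa_i=|S\cap N_i|$ if this is at least $2$, and $\kappa_i=0$ otherwise, and we let $L=L(\kappa)$.

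We first show that most of $S$ lies in $L$. For $X\sub[n]$ let $L^*(X)=L(\kappa')$, where $\kappa'_i=2|X\cap N_i|$. For any $i$ and $j$ we have $\kappa_i\le2|(S\sm\{j\})\cap N_i|$, so Lemma \ref{lem:light} gives
\[ L^*(S)\sub L^*(S\sm\{j\})\sub L. \]
Let $S_1=\{j\in S:j\in L^*(S\sm\{j\})\}\sub L$. As $S\sm\{j\}$ is independent of the event $j\in S$, Lemma \ref{lem:light} also gives
\[ \E|S\sm S_1|\le p\,\E\big(n-|L^*(S)|\big)\lesssim p\cdot K^{10}p\DD n=pn/K. \]

We now choose $x\in\{\pm1\}^n$. The variables outside $L$ receive independent uniform signs. Let $U$ be the set of $i$ such that $\kappa_i>0$ and $g_i$ is not faint on $L$. By \eqref{eq:light}, the functions $\ell_i/\|v_i|_L\|$ with $i\in U$, restricted to the variables in $L$, satisfy the hypothesis of Theorem \ref{thm:avoid} (with $\eps/20$ in place of $\eps$). We use that theorem to choose the variables in $L$.

We call $j\in L$ {\em spoiled} if $|\ell_i(x)|\le2\kappa_i|v_{ij}|$ for some $i\in U$ with $j\in N_i$. Conditional on $S$, by Theorem \ref{thm:avoid}(b) this has probability at most
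\[ \sum_{i\in U}\Big(\frac{4K^2\kappa_iv_{ij}^2}{\|v_i|_L\|^2}+n^{-8}\Big)\le4K^{-8}+n^{-6}. \]
Let $S_2$ be the set of unspoiled elements of $S_1$, and let $F$ be the subcube through $x$ with free variables $S_2$. Then $\E|S\sm S_2|=o(pn)$, so with probability $1-o(1)$ we have $|S_2|\ge pn/2\ge n^{1-\eps}/\DD$.

If $i\in U$ and $N_i$ meets $S_2$ then on $F$ the function $\ell_i$ differs from $\ell_i(x)$ by at most $\sum_{j\in S_2\cap N_i}2|v_{ij}|<|\ell_i(x)|$. Thus every $g_i$ with $i\in U$ is constant on $F$. By Lemma \ref{lem:faint}, wvhp so is every faint gate. In that case any $g_i$ that is non-constant on $F$ depends on a single variable $j$, which satisfies
\begin{equation}\label{eq:survive}
S\cap N_i=\{j\},\qquad j\in L^*(S\sm N_i),\qquad|\ell_i(x)|\le2|v_{ij}|.
\end{equation}

To bound the probability that there is such a $j$, we condition on $S\sm N_i$ and list $N_i\cap L^*(S\sm N_i)$ in decreasing order of $|v_{ij}|$. Suppose that $S\cap N_i=\{j\}$, where $j$ is the $r$th element of this list. Then the whole list lies in $L$, so $m_s(v_i|_L)\ge r/4$ for $s=2|v_{ij}|$. Writing $f=|N_i|$, by Theorem \ref{thm:avoid}(a) the probability that \eqref{eq:survive} holds for some $j$ is at most
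\[ \sum_{r=1}^fp(1-p)^{f-1}\cdot2K^2r^{-1/2}\le4K^2p\sqrt f(1-p)^{f-1}\le4K^2\sqrt p=o(\DD^{-1/2}). \]
Here we used $pf(1-p)^{f-1}\le1$. By Markov's inequality, with probability $1-o(1)$ the non-constant gates have total cost at most $\DD^{-1/2}\sum_i\omega_i$, so some choice of $F$ has all the required properties.
\end{proof}

We deduce Theorem \ref{thm:parity} by the induction of \cite{IPS,ZL}, in which the cost of a gate is the number of wires leaving it.

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Fix $0<\gamma<1$ and let $\delta=n^{(1-\gamma)/b_d}$. Suppose for a contradiction that $n$ is large and parity is computed by a circuit of depth at most $d$ with at most $\delta n$ wires. We refer to inputs and gates as {\em nodes}. The {\em level} of a node is the length of a longest path to it from an input. Let
\[ \eps=4^{-d-1}\gamma,\qquad\eps_i=4^i\eps,\qquad\DD_i=n^{\eps_i}\delta^{b_{i+1}-b_i}. \]
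We claim that for each $i\in[d]$ there is a subcube of dimension $n_i\ge n^{1-\eps_i}\delta^{-b_i}$ on which every node of level less than $i$ depends on at most one variable, and at most $(\DD_i-1)n_i$ wires lead from the non-constant such nodes to nodes of level at least $i$. For $i=1$ we take the whole cube.

Suppose that the claim holds for some $i<d$. On its subcube, each gate of level $i$ is a threshold function of the free variables, with fan-in at most its number of wires from non-constant nodes. We apply Theorem \ref{thm:layer} with $\DD=\DD_i$ to these gates together with the $n_i$ coordinate functions. The cost of a gate is its number of outgoing wires. The cost of a coordinate function is the number of wires that lead to levels greater than $i$ from nodes of level less than $i$ that depend on it. The total cost is at most $\delta n$. The theorem applies, as
\[ n_i^{1-\eps}/\DD_i\ge n^{1-3\eps_i}\delta^{-b_{i+1}}\ge n^{\gamma/2}. \]
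It gives a subcube of dimension $n_{i+1}\ge n^{1-3\eps_i}\delta^{-b_{i+1}}$ on which every node of level at most $i$ depends on at most one variable. The number of wires from the non-constant such nodes to higher levels is at most
\[ \DD_i^{-1/2}\delta n\le n^{3\eps_i}\delta^{1+(b_{i+1}+b_i)/2}\,n_{i+1}=n^{3\eps_i}\delta^{b_{i+2}-b_{i+1}}\,n_{i+1}\le(\DD_{i+1}-1)n_{i+1}. \]
This proves the claim.

Taking $i=d$, we see that the circuit computes a threshold function on a subcube of dimension $n_d\ge n^{\gamma/2}\ge2$. However, neither the parity of two variables nor its negation is a threshold function. Thus $W_d(n)>n^{1+(1-\gamma)/b_d}$ for large $n$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have determined, up to a factor $n^{o(1)}$, the dimension of the largest subcube on which a sparse layer of threshold gates is guaranteed to collapse. We have not determined the wire complexity of parity: the base now lies between $1.618$ and $1.781$, and in depth three the exponent lies between $7/5$ and $3/2$.

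As the dimension in Theorem \ref{thm:layer} is optimal, any improvement to that theorem must come from the factor $\DD^{-1/2}$. Replacing it by $\DD^{-\alpha}$ would replace $\lambda$ by the positive root of $\lambda^2=(2-\alpha)\lambda+\alpha$. Even a small increase in $\alpha$ seems to need a new idea. Indeed, given $10m$ hyperplanes in $\R^m$, one could apply such a result to $m$ copies of them on disjoint sets of variables, and find an edge of the $m$-cube that is sliced by at most $m^{1-\alpha+o(1)}$ of them. Averaging gives an edge that is sliced $O(\sqrt m)$ times, and we do not know whether there is always one that is sliced at most $m^{1/2-c}$ times for some fixed $c>0$.

It would also be interesting to replace the factor $n^{\eps}$ in Theorem \ref{thm:layer} by a power of $\log\DD$, which would extend our bounds to circuits whose depth grows with $n$.

\end{document}
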